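\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gi}{S_{\mathrm{in}}}
\newcommand{\Go}{S_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Uniqueness for time fractional diffusion equations]{A short proof of global uniqueness in an inverse problem for time fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian, Oksanen, Soccorsi and Yamamoto proved that partial boundary measurements at a single instant determine two of the three coefficients of the equation $\rho\,\pd_t^\alpha u-\dv(a\nabla u)+Vu=0$, for $\alpha\in(0,1)\cup(1,2)$ and in any dimension $d\ge2$. We give a short proof, which reduces the problem directly to Calder\'on's conductivity problem. It uses neither Mittag-Leffler functions nor a Borg--Levinson theorem, and it shows that the original assumptions on the boundary behaviour of the coefficients can be dropped. The first half of the argument also gives the companion theorem on Riemannian manifolds, by reduction to the boundary control method.
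\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with $C^{1,1}$ boundary and outward unit normal $\nu$. Call a triple $(\rho,a,V)$ \emph{admissible} if, for some $c>0$,
\[
\rho,V\in L^\infty(\Omega),\quad a\in W^{2,\infty}(\Omega),\qquad \rho\ge c,\quad a\ge c,\quad V\ge0 .
\]
Fix $\alpha\in(0,1)\cup(1,2)$, let $m$ be its integer part, and consider the problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
\rho\,\pd_t^\alpha u-\dv(a\nabla u)+Vu&=&0&\text{in }(0,T)\times\Omega,\\
u&=&f&\text{on }(0,T)\times\pd\Omega,\\
\pd_t^\ell u(0,\cdot)&=&0&\text{in }\Omega,\ 0\le \ell\le m,
\end{array}\right.
\end{equation}
with the Caputo derivative
\begin{equation}\label{caputo}
\pd_t^\alpha u(t):=\frac1{\Gamma(m+1-\alpha)}\int_0^t(t-s)^{m-\alpha}\pd_s^{m+1}u(s)\,ds .
\end{equation}
Let $T_0\in(0,T)$ and let $\Gi,\Go$ be open subsets of $\pd\Omega$. The data of the inverse problem form the partial Dirichlet-to-Neumann (DN) map
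\[
\Lambda_{\rho,a,V}f:=a\,\pd_\nu u(T_0,\cdot)|_{\Go},
\]
where $f\in C^{m+1}([0,T];H^{3/2}(\pd\Omega))$ is supported in $(0,T_0)\times\Gi$. The question is whether this map determines the coefficients. We shall only use smooth inputs $f=\eta(t)h(x)$, for which the solution is constructed in Section~\ref{sec-direct}.

\subsection{Physical motivations}
Equations such as \eqref{ibvp} arise as macroscopic limits of continuous-time random walks, and serve as models of anomalous transport in heterogeneous media \cite{MK}. In that setting one prescribes a concentration on $\Gi$, reads the flux through $\Go$ once, and tries to infer the properties of the medium.

\subsection{State of the art}
For the heat equation the problem was solved by Canuto and Kavian \cite{CK1,CK2}. They recover the boundary spectral data and then prove a Borg--Levinson theorem, in the line of \cite{NSU}. Early uniqueness results for fractional equations are \cite{CNYY} in one dimension and \cite{LIY} for measurements over a time interval.

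The two theorems discussed here are due to Kian, Oksanen, Soccorsi and Yamamoto \cite{KOSY}. Their proof expands the flux in a series of Mittag-Leffler functions, continues this series analytically, and takes its Laplace transform term by term. It then quotes \cite{CK1,CK2} for domains and \cite{LO,KKL} for manifolds. The single measurement version in \cite{KLLY} also relies on Mittag-Leffler series and on \cite{CK2}. Recently, Metidji and Mokhtari \cite{MM} used such series to recover an unbounded potential from Robin data at a fixed time. Contour integrals of the resolvent take the place of special functions in \cite{KSY}, which treats variable orders with data at a sequence of times.

\subsection{Main results}

\begin{thm}\label{thm-main}
Suppose that $\Gi\cap\Go\neq\emptyset$ and $\Gi\cup\Go=\pd\Omega$. Let $(\rho_j,a_j,V_j)$, $j=1,2$, be admissible triples such that
\[
\text{\rm(i)}\ \rho_1=\rho_2,\qquad\text{or}\qquad\text{\rm(ii)}\ a_1=a_2,\qquad\text{or}\qquad\text{\rm(iii)}\ V_1=V_2 .
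\]
If $\Lambda_{\rho_1,a_1,V_1}=\Lambda_{\rho_2,a_2,V_2}$, then $(\rho_1,a_1,V_1)=(\rho_2,a_2,V_2)$.
\end{thm}

This contains \cite[Theorem 1.1]{KOSY}, where it is also assumed that $\nabla a_1=\nabla a_2$ on $\pd\Omega$ in cases (i) and (iii), and that $|\rho_1-\rho_2|\le C\operatorname{dist}(\cdot,\pd\Omega)^2$ in cases (ii) and (iii).

Next let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of dimension $d\ge2$, and let $\mu>0$ and $q\ge0$ be smooth on $M$. Put $\Delta_{g,\mu}:=\mu^{-1}\dv_g\mu\nabla_g$. Replace the equation in \eqref{ibvp} by $\pd_t^\alpha u-\Delta_{g,\mu}u+qu=0$, and set $\Lambda_{M,g,\mu,q}f:=\pd_\nu u(T_0,\cdot)|_{\Go}$. The following is \cite[Theorem 1.2]{KOSY}.

\begin{thm}\label{thm-manifold}
Let $(M_j,g_j,\mu_j,q_j)$, $j=1,2$, be as above, with a common boundary on which $g_1=g_2$, $\mu_j=1$ and $\pd_\nu\mu_j=0$. Suppose that $\overline{\Gi}\cap\overline{\Go}\ne\emptyset$ and $\Lambda_{M_1,g_1,\mu_1,q_1}=\Lambda_{M_2,g_2,\mu_2,q_2}$. Then an isometry identifies $(M_2,g_2)$ with $(M_1,g_1)$ in such a way that
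\begin{equation}\label{gaugeM}
\mu_2=\kappa^{-2}\mu_1,\qquad q_2=q_1-\kappa\,\Delta_{g_1,\mu_1}(\kappa^{-1})
\end{equation}
for a smooth $\kappa>0$ with $\kappa=1$ and $\pd_\nu\kappa=0$ on the boundary.
\end{thm}

\subsection{Comments}
The proof of Theorem~\ref{thm-main} rests on two observations.

First, send the same short pulse into both media. The difference of the two fluxes has compact support in time, so its Laplace transform is entire. Hence the poles of the two elliptic DN maps cancel. This replaces the asymptotics of Mittag-Leffler functions and all the analysis of series built from them.

Second, let $w_z$ be the solution with boundary value $1$ of the elliptic equation with potential $V+z\rho$. The residues at the poles determine the DN map of the conductivity $aw_z^2$ up to a term independent of $z$. That term is determined too, because $w_z\to0$ in $L^2(\Omega)$ as $z\to+\infty$. This replaces the Borg--Levinson theorem of \cite{CK2}. The limit is taken in each medium separately, which is why nothing has to be assumed about the coefficients near the boundary.

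Besides standard facts on direct problems and unique continuation, each theorem uses one external result. For Theorem~\ref{thm-main} it is uniqueness in Calder\'on's problem with full data (Proposition~\ref{calderon}). The original proof depends on fixed-energy uniqueness as well, through \cite{CK2}. For Theorem~\ref{thm-manifold} it is the classical inverse spectral theorem of the boundary control method (Proposition~\ref{bc}), as in \cite{KOSY}. No result of \cite{KOSY,CK1,CK2,LO} is used.

Several ingredients are borrowed. Recovering spectral data from one instant, and completing them by means of the overlap of $\Gi$ and $\Go$, is the plan of \cite{CK1,KOSY}; Lemma~\ref{gram} is a basis-free substitute for the algebraic step in \cite{CK1}. The contour argument of Section~\ref{sec-direct} is standard, see \cite{KSY}. Analyticity in time after the input stops varying is exploited in \cite{KLLY}, and scalar series controlled by Bessel's inequality are used in \cite{MM}. Sending the spectral parameter to infinity goes back to \cite{NSU}. Turning a nonnegative potential into a conductivity by means of a positive solution is the classical ground state substitution, used for inverse problems in \cite{IN,Na}. The use of Taylor series at a common point of $\overline{\Gi}$ and $\overline{\Go}$ comes from \cite{LO}. Our contribution is the pair of observations above, which we have not seen applied to this problem.

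\subsection{Outline}
Section~\ref{sec-set} reduces Theorem~\ref{thm-main} to a statement on conductivities and collects the tools. Section~\ref{sec-direct} computes the response to a pulse, and Section~\ref{sec-proof} finishes the proof. Section~\ref{sec-riem} deals with manifolds.

\section{The settings}\label{sec-set}

Throughout, an index $j=1,2$ marks an object attached to the $j$-th set of coefficients.

\subsection{Calder\'on's problem and Theorem~\ref{thm-main}}
For a positive $\gamma\in C(\overline\Omega)$ and a real $h\in H^{1/2}(\pd\Omega)$, put
\[
Q_\gamma(h):=\min\Big\{\int_\Omega\gamma|\nabla v|^2dx;\ v\in H^1(\Omega),\ v|_{\pd\Omega}=h\Big\}.
\]
This is the quadratic form of the DN map of $\dv(\gamma\nabla\,\cdot)$. We quote the following result.

\begin{prop}\label{calderon}
Let $\gamma_1,\gamma_2$ be positive on $\overline\Omega$ and belong to $W^{2,r}(\Omega)$ for all $r<\infty$. If $Q_{\gamma_1}=Q_{\gamma_2}$, then $\gamma_1=\gamma_2$.
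\end{prop}

For $d=2$ this is due to Nachman \cite[Theorem 1]{Na}. For $d\ge3$ it is the theorem of Sylvester and Uhlmann \cite{SU}; see \cite[Theorem 1.1]{HT} for a statement covering all $C^1$ conductivities on Lipschitz domains.

Given an admissible triple and $z\ge0$, let $w_z$ solve
\begin{equation}\label{w}
-\dv(a\nabla w_z)+(V+z\rho)w_z=0\ \text{ in }\Omega,\qquad w_z=1\ \text{ on }\pd\Omega .
\end{equation}
By elliptic regularity and the strong maximum principle \cite[Theorems 9.15 and 9.6]{GT}, $w_z$ lies in $W^{2,r}(\Omega)$ for all $r<\infty$, hence in $C^1(\overline\Omega)$, and it is positive on $\overline\Omega$. The same is therefore true of
\[
\gamma_z:=a\,w_z^2 .
\]

\begin{thm}\label{reduction}
Suppose that $\Gi\cap\Go\neq\emptyset$ and $\Gi\cup\Go=\pd\Omega$. If two admissible triples satisfy $\Lambda_{\rho_1,a_1,V_1}=\Lambda_{\rho_2,a_2,V_2}$, then $Q_{\gamma_{1,z}}=Q_{\gamma_{2,z}}$ for all $z\ge0$.
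\end{thm}

This is proved in Section~\ref{sec-proof}. We first check that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $\kappa:=(a_2/a_1)^{1/2}\in W^{2,\infty}(\Omega)$. Theorem~\ref{reduction} and Proposition~\ref{calderon} give $w_{1,z}=\kappa w_{2,z}$. In particular $\kappa=1$ on $\pd\Omega$. Take $w=w_{2,z}$ in the product rule
\[
\kappa\dv(a_1\nabla(\kappa w))=\dv(\kappa^2a_1\nabla w)+\kappa w\dv(a_1\nabla\kappa),
\]
use \eqref{w} for both triples, and divide by $w$. This gives
\[
\kappa^2(V_1+z\rho_1)=V_2+z\rho_2+\kappa\dv(a_1\nabla\kappa).
\]
From $z=0$ and $z=1$ we obtain
\[
a_2=\kappa^2a_1,\qquad \rho_2=\kappa^2\rho_1,\qquad V_2=\kappa^2V_1-\kappa\dv(a_1\nabla\kappa).
\]
It remains to see that $\kappa=1$, which is immediate in cases (i) and (ii). In case (iii) we have $\dv(a_1\nabla\kappa)=V_1(\kappa-\kappa^{-1})$. Testing with $\kappa-1\in H_0^1(\Omega)$ yields
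\[
\int_\Omega\big(a_1|\nabla\kappa|^2+V_1(1+\kappa^{-1})(\kappa-1)^2\big)dx=0,
\]
so again $\kappa=1$.
\end{proof}

\subsection{Technical tools}\label{sec-tools}
Let $\cD$ be the algebra of restrictions to $\pd\Omega$ of real functions in $C^\infty(\R^d)$. For an open set $S\subset\pd\Omega$, let $\cD(S)$ consist of the elements of $\cD$ supported in $S$.

\medskip\noindent\textbf{The elliptic DN map.}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and norm of $L^2(\Omega,\rho\,dx)$. In this space the operator
\[
Av:=\rho^{-1}\big(-\dv(a\nabla v)+Vv\big),\qquad v\in D(A):=H^2(\Omega)\cap H_0^1(\Omega),
\]
is self-adjoint and positive, with compact inverse, and $\|v\|_{H^2}\le C\|Av\|$. For $\lambda>0$ let $E_\lambda$ be the space of real functions in $\ker(A-\lambda)$; it is $\{0\}$ unless $\lambda$ is an eigenvalue.

For $h\in\cD$, let $P_0h\in H^2(\Omega)$ be the solution of $-\dv(a\nabla v)+Vv=0$ with trace $h$, and let $X_\lambda h$ be its orthogonal projection onto $E_\lambda$. If $z\in\C$ and $-z$ is not an eigenvalue, then
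\begin{equation}\label{P}
P_zh:=P_0h-z(A+z)^{-1}P_0h=\sum_\lambda\frac{\lambda}{\lambda+z}\,X_\lambda h
\end{equation}
solves $-\dv(a\nabla v)+(V+z\rho)v=0$ with trace $h$. The series converges in $L^2(\Omega)$, and the first expression is holomorphic in $z$ with values in $H^2(\Omega)$. For $h,k\in\cD$ put
\[
N_z(h,k):=\int_{\pd\Omega}a\,(\pd_\nu P_zh)\,k\,d\sigma,\qquad B_\lambda(h,k):=\langle X_\lambda h,X_\lambda k\rangle .
\]
Green's formula gives
\begin{equation}\label{green}
\int_{\pd\Omega}a\,(\pd_\nu v)\,k\,d\sigma=-\langle Av,P_0k\rangle,\qquad v\in D(A).
\end{equation}
Apply it to $v=P_zh-P_0h$, for which $Av=-zP_zh$. We get
\begin{equation}\label{N}
N_z(h,k)=N_0(h,k)+\sum_\lambda\frac{z\lambda}{\lambda+z}\,B_\lambda(h,k).
\end{equation}
Since $\sum_\lambda|B_\lambda(h,k)|\le\|P_0h\|\,\|P_0k\|$, this function of $z$ is meromorphic in $\C$, with residue $-\lambda^2B_\lambda(h,k)$ at $-\lambda$. Applying \eqref{green} to an eigenfunction, we also get
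\begin{equation}\label{eig}
\int_{\pd\Omega}a\,(\pd_\nu\varphi)\,k\,d\sigma=-\lambda\langle\varphi,X_\lambda k\rangle,\qquad\varphi\in E_\lambda .
\end{equation}

\medskip\noindent\textbf{Unique continuation.}
We use this property in the following classical form \cite[Theorem 17.2.6]{Ho}. Let $(b^{il})$ be a real, positive definite, Lipschitz matrix on a connected open set $U\subset\R^d$, and let $v\in H^2_{\rm loc}(U)$ satisfy
\begin{equation}\label{ucp}
\Big|\sum_{i,l}b^{il}\pd_i\pd_lv\Big|\le C(|v|+|\nabla v|).
\end{equation}
If, for some $x_0\in U$ and all $n$, we have $\int_{|x-x_0|<\varepsilon}|v|^2dx=O(\varepsilon^n)$ as $\varepsilon\to0$, then $v=0$.

\medskip\noindent\textbf{A lemma on scalar products.}

\begin{lem}\label{gram}
Let $\cG\subset\cF$ be real vector spaces. For $j=1,2$, let $X_j$ be a linear map from $\cF$ to a Euclidean space $E_j$, with $X_j\cG=E_j$. If
$\langle X_1h,X_1k\rangle=\langle X_2h,X_2k\rangle$
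for all $h\in\cG$ and $k\in\cF$, then the same holds for all $h,k\in\cF$.
\end{lem}

\begin{proof}
Given $k\in\cF$, choose $h\in\cG$ with $X_1h=X_1k$. Then $\|X_2h\|=\|X_1h\|=\|X_1k\|$, so
\[
\|X_1k\|^2=\langle X_1h,X_1k\rangle=\langle X_2h,X_2k\rangle\le\|X_1k\|\,\|X_2k\| .
\]
Thus $\|X_1k\|\le\|X_2k\|$. Equality follows by symmetry, and the claim by polarization.
\end{proof}

\section{Analysis of the direct problem}\label{sec-direct}

We write $\widehat\eta(p):=\int_\R e^{-pt}\eta(t)\,dt$, and $p^\alpha$ denotes the principal branch.

\begin{prop}\label{direct}
Let $\tau>0$, $\eta\in C_0^\infty(0,\tau)$ and $h\in\cD$. The function
\begin{equation}\label{u}
u(t):=\frac1{2\pi i}\int_{\re p=1}e^{pt}\,\widehat\eta(p)\,P_{p^\alpha}h\,dp
\end{equation}
belongs to $C^\infty(\R;H^2(\Omega))$, vanishes for $t\le0$, and solves \eqref{ibvp} with $f=\eta(t)h(x)$. It is real analytic on $(\tau,\infty)$ with values in $H^2(\Omega)$.
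\end{prop}

\begin{proof}
As $\alpha<2$, we can fix $\theta\in(\pi/2,\pi)$ with $\alpha\theta<\pi$. In the sector $|\arg p|\le\theta$ we have $|\lambda+p^\alpha|\ge c\lambda$ for all $\lambda>0$, so $A(A+p^\alpha)^{-1}$ is uniformly bounded. Hence, in this sector and for every $n$,
\begin{equation}\label{bounds}
\|P_{p^\alpha}h\|_{H^2}\le C(1+|p|^\alpha),\qquad
|\widehat\eta(p)|\le C_n|p|^{-n}\max(1,e^{-\tau\re p}).
\end{equation}
The first bound follows from \eqref{P}, and the second from integration by parts. They show that $u$ is smooth. Moving the line of integration to $\re p=R$ and letting $R\to+\infty$, we see that $u(t)=0$ for $t\le0$. The trace of $u(t)$ is $\eta(t)h$ by Fourier inversion.

Since $u$ vanishes at negative times, the integral in \eqref{caputo} may start at $-\infty$. The resulting operator multiplies $e^{pt}$ by $p^\alpha$, because
\[
\int_0^\infty s^{m-\alpha}e^{-ps}ds=\Gamma(m+1-\alpha)\,p^{\alpha-m-1},\qquad\re p>0 .
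\]
So the first line of \eqref{ibvp} follows from Fubini's theorem and the equation for $P_{p^\alpha}h$.

Finally let $t>\tau$. In the part of the sector where $\re p\le1$, the integrand of \eqref{u} is $O(|p|^{-2}e^{(t-\tau)\re p})$ at infinity, by \eqref{bounds}. Cauchy's theorem lets us replace the line by the two rays $1+e^{\pm i\theta}[0,\infty)$. As $\cos\theta<0$, the new integral converges uniformly for complex $t$ near any point of $(\tau,\infty)$. This proves analyticity.
\end{proof}

Solutions of \eqref{ibvp} are unique \cite{SY}, so \eqref{u} is the one that enters the DN map. Observe that the delayed pulse $\eta(\cdot-s)$, $s\ge0$, produces the solution $u(\cdot-s)$.

\section{Proof of Theorem~\ref{reduction}}\label{sec-proof}

\noindent\emph{Step 1: The poles cancel.}
We show, with no assumption on the position of $\Gi$ and $\Go$, that for every $\lambda>0$,
\begin{equation}\label{res}
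B_{1,\lambda}(h,k)=B_{2,\lambda}(h,k),\qquad h\in\cD(\Gi),\ k\in\cD(\Go).
\end{equation}
Put $D(z):=N_{1,z}(h,k)-N_{2,z}(h,k)$ and $\zeta_0:=(\log\lambda+i\pi)/\alpha$. Choose a real $\eta\in C_0^\infty(0,T_0/2)$ with $\widehat\eta(e^{\zeta_0})\neq0$, and let $u_1,u_2$ be given by \eqref{u}. Consider
\[
y(t):=\int_{\pd\Omega}\big(a_1\pd_\nu u_1(t)-a_2\pd_\nu u_2(t)\big)k\,d\sigma
=\frac1{2\pi i}\int_{\re p=1}e^{pt}\,\widehat\eta(p)D(p^\alpha)\,dp .
\]
For $0\le s\le T_0/2$, the input $\eta(t-s)h(x)$ is supported in $(0,T_0)\times\Gi$, so the equality of the DN maps gives $y(T_0-s)=0$. By Proposition~\ref{direct}, $y$ is analytic on $(T_0/2,\infty)$, hence zero there. It is also zero for $t\le0$. Thus $y$ has compact support and $\widehat y$ is entire.

By Fourier inversion, $\widehat y(p)=\widehat\eta(p)D(p^\alpha)$ on the line $\re p=1$. The identity theorem then gives
\[
D(e^{\alpha\zeta})=\widehat y(e^\zeta)\big/\widehat\eta(e^\zeta)
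\]
as meromorphic functions of $\zeta\in\C$. The right side is regular at $\zeta_0$, so $D$ has no pole at $e^{\alpha\zeta_0}=-\lambda$. In view of \eqref{N}, this is \eqref{res}.

\medskip\noindent\emph{Step 2: Extension to the whole boundary.}
Put $S_0:=\Gi\cap\Go$. A partition of unity gives $\cD=\cD(\Gi)+\cD(\Go)$. As the forms $B_{j,\lambda}$ are symmetric, \eqref{res} shows that they agree on $\cD(S_0)\times\cD$.

Moreover, $X_{j,\lambda}$ maps $\cD(S_0)$ onto the finite-dimensional space $E_{j,\lambda}$. Indeed, let $\varphi\in E_{j,\lambda}$ be orthogonal to the image. By \eqref{eig}, $\varphi=\pd_\nu\varphi=0$ on $S_0$. Extend $\varphi$ by zero to the union of $\Omega$ and a small ball centred on $S_0$. The extension is in $H^2$, satisfies \eqref{ucp} with $b^{il}=\delta^{il}$, and vanishes on a nonempty open set. Hence $\varphi=0$.

Lemma~\ref{gram}, with $\cG=\cD(S_0)$ and $\cF=\cD$, now gives $B_{1,\lambda}=B_{2,\lambda}$ on $\cD\times\cD$ for all $\lambda$. By \eqref{N},
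\begin{equation}\label{const}
N_{1,z}-N_{2,z}\ \text{ does not depend on }z\ge0 .
\end{equation}

\medskip\noindent\emph{Step 3: Passage to conductivities.}
In this step we work with one triple. Let $z\ge0$ and $w:=w_z=P_z1$. Multiply the identity $|\nabla(wv)|^2=w^2|\nabla v|^2+\nabla w\cdot\nabla(wv^2)$ by $a$, and integrate the last term by parts using \eqref{w}. This gives
\[
\int_\Omega\big(a|\nabla(wv)|^2+(V+z\rho)(wv)^2\big)dx
=\int_\Omega\gamma_z|\nabla v|^2dx+\int_{\pd\Omega}a\,(\pd_\nu w)\,v^2d\sigma
\]
for smooth real $v$, and by density for all real $v\in H^1(\Omega)$. Now minimize over all $v$ with a given trace $h\in\cD$. Multiplication by $w$ is a bijection of $H^1(\Omega)$ that preserves traces. By Dirichlet's principle, the left side is therefore smallest when $wv=P_zh$, and its value is then $N_z(h,h)$. Hence
\begin{equation}\label{key}
Q_{\gamma_z}(h)=N_z(h,h)-N_z(1,h^2).
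\end{equation}
On the other hand, take a fixed smooth extension of $h$ as a competitor in the definition of $Q_{\gamma_z}(h)$. By \eqref{P} and dominated convergence,
\begin{equation}\label{limit}
0\le Q_{\gamma_z}(h)\le C_h\|w_z\|^2
=C_h\sum_\lambda\frac{\lambda^2}{(\lambda+z)^2}\|X_\lambda1\|^2\longrightarrow0\quad\text{as }z\to+\infty .
\end{equation}

\medskip\noindent\emph{Step 4: Conclusion.}
Let $h\in\cD$. By \eqref{const} and \eqref{key}, the difference $Q_{\gamma_{1,z}}(h)-Q_{\gamma_{2,z}}(h)$ does not depend on $z\ge0$. By \eqref{limit} it is zero. Since $\cD$ is dense in the real space $H^{1/2}(\pd\Omega)$, the theorem follows. \qed

\section{Results on Riemannian manifolds}\label{sec-riem}

We quote the following theorem, obtained by Belishev's boundary control method \cite{Be}; see \cite{KK} and \cite[Theorem 4.33]{KKL}.

\begin{prop}\label{bc}
Let $(M_j,g_j)$, $j=1,2$, be smooth compact connected Riemannian manifolds of dimension $d\ge2$ with a common boundary, on which $g_1=g_2$. Let $S$ be a nonempty open subset of the boundary, and let $W_j\in C^\infty(M_j)$ be real. Suppose that the Dirichlet operators $-\Delta_{g_j}+W_j$ have orthonormal eigenbases $(\varphi_{j,n})_{n\ge1}$ such that, for each $n$, the functions $\varphi_{1,n}$ and $\varphi_{2,n}$ have the same eigenvalue and the same normal derivative on $S$. Then there is an isometry $\Phi:M_1\to M_2$ with $W_1=W_2\circ\Phi$.
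\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-manifold}]
Let $A$ be the Dirichlet realization of $-\Delta_{g,\mu}+q$ in $L^2(M,\mu\,d\mathrm{vol}_g)$, and let $\cD:=C^\infty(\pd M;\R)$. This operator has the properties listed in Section~\ref{sec-tools}. Formula \eqref{green} holds with $a=1$, because $\mu=1$ on $\pd M$, and $d\sigma$ is the same for both manifolds. Nothing else was used to derive \eqref{N}, \eqref{eig}, Proposition~\ref{direct} and Step 1. So \eqref{res} holds here too.

Fix $\lambda>0$ and $x_0\in\overline{\Gi}\cap\overline{\Go}$. If $(\varphi_n)$ is an orthonormal basis of $E_\lambda$, then \eqref{eig} reads
\[
X_\lambda k=-\lambda^{-1}\sum_n\Big(\int_{\pd M}k\,\pd_\nu\varphi_n\,d\sigma\Big)\varphi_n .
\]
This finite sum extends $X_\lambda$ to distributions $k$ on $\pd M$, and shows that $B_\lambda$ has the smooth kernel $\lambda^{-2}\sum_n\pd_\nu\varphi_n(x)\,\pd_\nu\varphi_n(y)$. By \eqref{res}, the two kernels agree on $\Gi\times\Go$. Hence they agree with all their derivatives on $\overline{\Gi}\times\overline{\Go}$. Let $\cG$ be the real span of the Dirac mass at $x_0$ and its derivatives along $\pd M$, and put $\cF:=\cG+\cD(\Go)$. Then $B_{1,\lambda}=B_{2,\lambda}$ on $\cG\times\cF$.

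We claim that $X_\lambda\cG=E_\lambda$ on each manifold. If $\varphi\in E_\lambda$ is orthogonal to $X_\lambda\cG$, then $\pd_\nu\varphi|_{\pd M}$ vanishes to infinite order at $x_0$. In boundary normal coordinates $(x',x_d)$, the eigenvalue equation has the form
\[
\pd_d^2\varphi+\sum_{i,l<d}g^{il}(x',x_d)\,\pd_i\pd_l\varphi=L\varphi,
\]
where $L$ is of first order with smooth coefficients. Since $\varphi(\cdot,0)=0$, differentiation in $x_d$ and induction on $n$ show that every $\pd_d^n\varphi(\cdot,0)$ vanishes to infinite order at $x_0$. Thus so does $\varphi$. Its odd extension in $x_d$ is $C^{1,1}$ and satisfies \eqref{ucp} with the Lipschitz coefficients $g^{il}(x',|x_d|)$. So $\varphi=0$ near $x_0$, and then on all of $M$ by interior unique continuation. This proves the claim.

By Lemma~\ref{gram}, the rule $JX_{1,\lambda}k:=X_{2,\lambda}k$, $k\in\cF$, defines an isometry $J$ of $E_{1,\lambda}$ onto $E_{2,\lambda}$. By \eqref{eig}, $\pd_\nu(J\varphi)=\pd_\nu\varphi$ on $\Go$ for all $\varphi\in E_{1,\lambda}$. Hence $A_1$ and $A_2$ have orthonormal eigenbases with the same eigenvalues and the same normal derivatives on $\Go$.

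Multiplication by $\mu_j^{1/2}$ carries $A_j$ unitarily to $-\Delta_{g_j}+W_j$ in $L^2(M_j,d\mathrm{vol}_{g_j})$, where $W_j:=q_j+\mu_j^{-1/2}\Delta_{g_j}(\mu_j^{1/2})$. It preserves the normal derivatives of Dirichlet eigenfunctions. By Proposition~\ref{bc}, we may identify the two manifolds by an isometry so that $W_1=W_2$. Then $A_2=\kappa A_1\kappa^{-1}$ as differential operators, with $\kappa:=(\mu_1/\mu_2)^{1/2}$. Applying both sides to the constant $1$ gives \eqref{gaugeM}. An isometry preserves the boundary and its normal, so the assumptions on $\mu_j$ give $\kappa=1$ and $\pd_\nu\kappa=0$ there.
\end{proof}

\begin{thebibliography}{KOSY}

\bibitem[Be]{Be} M. I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR \textbf{297} (1987), 524--527.

\bibitem[CK1]{CK1} B. Canuto and O. Kavian, \emph{Determining coefficients in a class of heat equations via boundary measurements}, SIAM J. Math. Anal. \textbf{32} (2001), 963--986.

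\bibitem[CK2]{CK2} B. Canuto and O. Kavian, \emph{Determining two coefficients in elliptic operators via boundary spectral data: a uniqueness result}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{7} (2004), 207--230.

\bibitem[CNYY]{CNYY} J. Cheng, J. Nakagawa, M. Yamamoto and T. Yamazaki, \emph{Uniqueness in an inverse problem for a one-dimensional fractional diffusion equation}, Inverse Problems \textbf{25} (2009), 115002.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HT]{HT} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[IN]{IN} V. Isakov and A. I. Nachman, \emph{Global uniqueness for a two-dimensional semilinear elliptic inverse problem}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3375--3390.

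\bibitem[KK]{KK} A. Katchalov and Y. Kurylev, \emph{Multidimensional inverse problem with incomplete boundary spectral data}, Comm. Partial Differential Equations \textbf{23} (1998), 55--95.

\bibitem[KKL]{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem[KLLY]{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, \emph{Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement}, arXiv:1907.02430.

\bibitem[KOSY]{KOSY} Y. Kian, L. Oksanen, E. Soccorsi and M. Yamamoto, \emph{Global uniqueness in an inverse problem for time fractional diffusion equations}, J. Differential Equations \textbf{264} (2018), 1146--1170. Theorem numbers refer to arXiv:1601.00810v1.

\bibitem[KSY]{KSY} Y. Kian, E. Soccorsi and M. Yamamoto, \emph{On time-fractional diffusion equations with space-dependent variable order}, Ann. Henri Poincar\'e \textbf{19} (2018), 3855--3881.

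\bibitem[LO]{LO} M. Lassas and L. Oksanen, \emph{An inverse problem for a wave equation with sources and observations on disjoint sets}, Inverse Problems \textbf{26} (2010), 085012.

\bibitem[LIY]{LIY} Z. Li, O. Yu. Imanuvilov and M. Yamamoto, \emph{Uniqueness in inverse boundary value problems for fractional diffusion equations}, Inverse Problems \textbf{32} (2016), 015004.

\bibitem[MM]{MM} A. Metidji and Y. Mokhtari, \emph{Determination of the unbounded potential of the Robin Laplacian from fixed-time boundary measurements of time-fractional diffusion-wave equations}, arXiv:2611.25920.

\bibitem[MK]{MK} R. Metzler and J. Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. \textbf{339} (2000), 1--77.

\bibitem[Na]{Na} A. I. Nachman, \emph{Global uniqueness for a two-dimensional inverse boundary value problem}, Ann. of Math. \textbf{143} (1996), 71--96.

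\bibitem[NSU]{NSU} A. Nachman, J. Sylvester and G. Uhlmann, \emph{An $n$-dimensional Borg--Levinson theorem}, Comm. Math. Phys. \textbf{115} (1988), 595--605.

\bibitem[SY]{SY} K. Sakamoto and M. Yamamoto, \emph{Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems}, J. Math. Anal. Appl. \textbf{382} (2011), 426--447.

\bibitem[SU]{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\end{thebibliography}

\end{document}
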